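\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[authoryear]{natbib}

\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eop}{\hfill$\Box$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Large Deviations for Random Matricial Moments\\ without Canonical Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take a random $p\times p$ matrix probability measure, on $[0,1]$ or on the unit circle, whose first $n$ moments are uniformly distributed on the moment space. Gamboa, Nagel, Rouault and Wagener proved a large deviation principle (LDP) for these measures by combining the exact law of the matricial canonical moments with the matrix Szeg\H{o} theorem. We give a short proof which uses neither and covers both cases at once. It rests on one change of variables, $\mu\mapsto G\mu G$ with $G$ a matrix polynomial, whose Jacobian is estimated by concavity of the logarithm. The resulting inequality gives both the upper and the lower bound. We then recover the LDP for Carath\'eodory and Schur functions, and check that the proof carries over to several variables.
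\end{abstract}

\section{Introduction}

\subsection{Preliminary: notation}

Fix an integer $p\ge1$. Let $\cS$ be the real vector space of Hermitian $p\times p$ matrices, with inner product $\langle X,Y\rangle=\tr XY$, associated norm $\|\cdot\|$ and identity matrix $I$. Inequalities between Hermitian matrices refer to the Loewner order. Lebesgue measure on a Euclidean space is written $|\cdot|$. The triple $(K,\nu,\kappa)$ stands for either
\[
\Big([0,1],\ \frac{dt}{\pi\sqrt{t(1-t)}},\ 1\Big)
\qquad\text{or}\qquad
\Big(\T=\{e^{i\theta}\},\ \frac{d\theta}{2\pi},\ 2\Big).
\]
Let $\cP$ be the set of nonnegative $\cS$-valued Borel measures $\mu$ on $K$ with $\mu(K)=I$. It is compact and metrizable for the weak topology, and it contains $\nu_p:=I\nu$. Each $\mu\in\cP$ has a Lebesgue decomposition
\begin{equation}\label{leb}
\mu=W\nu+\mu^s,\qquad W\ge0,\quad\mu^s\ge0,
\end{equation}
where $\mu^s(E)=0$ for some Borel set $E$ with $\nu(E)=1$.

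The $n$-th moment space is the image of $\cP$ under
\begin{equation}\label{mom}
\mu\longmapsto\Big(\int_K t^k\,d\mu(t)\Big)_{k=1,\dots,n}.
\end{equation}
It lies in $\cS^n$ if $K=[0,1]$ and in $(\mathbb C^{p\times p})^n$ if $K=\T$. Throughout, $\PP_n$ is \emph{any} Borel probability measure on $\cP$ under which the vector \eqref{mom} is uniformly distributed on the moment space.

\subsection{What is simplified in this paper?}

For $p=1$, the asymptotic study of uniform random moments goes back to the central limit theorem of \cite{CKS}. The LDP for $(\PP_n)$ is due to \cite{GL} on $[0,1]$ and, up to a factor $2$ corrected later, to \cite{Loz} on $\T$. For general $p$ it is the main result of \cite{GNRW}, and the rate function is $-\kappa p\int\log\det W\,d\nu$.

Their proof parametrizes the moment space by matricial canonical moments \citep{DS,DW}. These are independent with explicit laws (see \citealp{DN}, for the interval). An LDP for matrix Beta laws, obtained from one for Wishart laws, and the Dawson--G\"artner theorem then give an LDP whose rate function is a series. After a transfer from the interval to the circle, the series is summed by the matrix Szeg\H{o} theorem \citep[Theorem 2.13.5]{Simon}. Later work on spectral measures of random matrices reaches rate functions of this type from the joint law of eigenvalues and weights, and so proves Szeg\H{o}'s theorem probabilistically \citep{GNR17,BSZ,GNR18}. That route needs the LDP for a log-gas, and its link with uniform moments again goes through canonical moments.

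Here no exact law is computed. In orthonormal coordinates, the map $\mu\mapsto G\mu G$ acts affinely on the first $n$ moments once a bounded number of further moments are frozen. Its Jacobian is at least $\exp(2\kappa pn\int\log\det G\,d\nu+o(n))$, and by convexity the frozen moments cost only a power of $n$. The choice $G\approx W^{-1/2}$ gives the upper bound, because a probability is at most one. The upper bound forces concentration at $\nu_p$, and the choice $G\approx W^{1/2}$ then gives the lower bound. Only linear algebra, basic integration theory and the Weierstrass approximation theorem are used.

Several ingredients are borrowed. A change of measure followed by a law of large numbers is Cram\'er's classical scheme \citep{DZ}. Lemma \ref{volume} is a weak form of the section--projection inequality of \cite{RS}. Lemma \ref{jacobian} is Jensen's inequality for a compression \citep{Berezin}, that is, the easy inequality in Szeg\H{o}'s limit theorem for a continuous positive symbol. Both are proved below in a few lines. The closest work in spirit is \cite{Austin}. There an entropy defined by volumes of tuples of vectors in finite-dimensional representations obeys a transformation formula, and is identified with the log-determinant of an absolutely continuous part. What we add is that such a change of variables can be made directly on the moment spaces, although it does not map a moment space to itself, and that a one-sided estimate suffices.

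Section \ref{smain} introduces the coordinates and the change of variables, and closes with the LDP (Theorem \ref{main}). Section \ref{sappl} applies it to Carath\'eodory and Schur functions. The proofs are gathered in Section \ref{sproofs}; the whole proof of Theorem \ref{main} is in Sections \ref{pfirst}--\ref{plast}. An appendix treats several variables.

\section{Matrix measures on $[0,1]$ and on $\T$}\label{smain}

\subsection{Orthonormal moments}

Write $2t-1=\cos\theta$ on $[0,1]$ and $t=e^{i\theta}$ on $\T$. In both cases $\nu$ is the image of the uniform law of $\theta$. Put $e_0=1$ and, for $k\ge1$,
\[
e_k=\sqrt2\cos k\theta\ \text{ on }[0,1],\qquad
e_{2k-1}=\sqrt2\cos k\theta,\quad e_{2k}=\sqrt2\sin k\theta\ \text{ on }\T .
\]
These functions are orthonormal in $L^2(\nu)$. A \emph{polynomial of degree at most $n$} is a linear combination of $e_0,\dots,e_{\kappa n}$ with scalar or matrix coefficients. It is an ordinary polynomial on $[0,1]$ and a trigonometric one on $\T$. The squares of the functions above are $1\pm\cos2k\theta$, so the Riemann--Lebesgue lemma gives, for every continuous $\varphi$,
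\begin{equation}\label{average}
\lim_{n\to\infty}\frac1{\kappa n}\sum_{j=1}^{\kappa n}\int\varphi\,e_j^2\,d\nu=\int\varphi\,d\nu .
\end{equation}

\begin{definition}
For an $\cS$-valued measure $\lambda$ on $K$, set
\[
m_j(\lambda)=\int e_j\,d\lambda,\qquad
\m_n(\lambda)=\big(m_1(\lambda),\dots,m_{\kappa n}(\lambda)\big)\in\cS^{\kappa n}.
\]
Let $M_n=\m_n(\cP)$ and $v_n=|M_n|$. A {\rm cylinder} is a set $\{\lambda\in\cP:\m_k(\lambda)\in O\}$, where $k\ge1$ and $O\subset\cS^{\kappa k}$ is open.
\end{definition}

The set $M_n$ is compact and convex, and its coordinates satisfy $-\sqrt2I\le m_j\le\sqrt2I$. It has positive volume: for small $x\in\cS^{\kappa n}$, the measure $(I+\sum_jx_je_j)\nu$ belongs to $\cP$ and is sent to $x$ by $\m_n$. By the Weierstrass theorem, the cylinders form a base of the topology of $\cP$.

The vector \eqref{mom} is the image of $\m_n(\mu)$ under an affine bijection. On $[0,1]$ this is a triangular change of polynomial basis, and on $\T$ it is given by $\sqrt2\int t^kd\mu=m_{2k-1}+i\,m_{2k}$. Hence $\m_n$ is uniform on $M_n$ under $\PP_n$. For a cylinder $A$ and all large $n$, membership of $A$ is determined by $\m_n$, so that
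\begin{equation}\label{prob}
\PP_n(A)=|\m_n(A)|/v_n .
\end{equation}
All we need to know about $v_n$ is the following.

\begin{lemma}\label{volume}
For each integer $r\ge1$ there is $c>0$ such that $v_{n+r}\ge c\,n^{-\kappa rp^2}v_n$ for all $n\ge2$.
\end{lemma}

\subsection{A change of variables}

For a nonnegative $\nu$-integrable function $H:K\to\cS$, put
\[
J(H)=2\kappa p\int\log\det H\,d\nu\in[-\infty,\infty).
\]
We write $H\lambda H$ for the measure $H(t)\,d\lambda(t)\,H(t)$. A \emph{positive polynomial} is an $\cS$-valued polynomial $G$ with $G(t)>0$ for all $t\in K$.

\begin{lemma}\label{jacobian}
Let $G$ be a positive polynomial, and define a linear map $L_n$ on $\cS^{\kappa n}$ by
\[
(L_nx)_i=\sum_{j=1}^{\kappa n}\int e_ie_j\,Gx_jG\,d\nu,\qquad i=1,\dots,\kappa n .
\]
Then $\det L_n\ge e^{nJ(G)+o(n)}$.
\end{lemma}

Given a positive polynomial $G$ and a finite nonnegative $\cS$-valued measure $\rho$, let
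\[
D=\{\lambda\in\cP:(G\lambda G+\rho)(K)<I\},
\]
and define $T=T_{G,\rho}:D\to\cP$ by
\begin{equation}\label{defT}
T\lambda=G\lambda G+\rho+\big(I-(G\lambda G+\rho)(K)\big)\nu .
\end{equation}
The term $\rho$ only translates the moments; it will carry the singular part. The last term restores the total mass without changing any $m_j$ with $j\ge1$.

\begin{prop}\label{key}
Let $r\ge\max(1,2\deg G)$ be an integer. For every cylinder $B$, the set $T^{-1}(B)\subset D$ is a cylinder, and as $n\to\infty$,
\begin{equation}\label{keyineq}
\PP_n(B)\ \ge\ e^{nJ(G)+o(n)}\ \PP_{n+r}\big(T^{-1}(B)\big).
\end{equation}
\end{prop}

The functions we would like to take for $G$ are only measurable. The next lemma replaces them by polynomials.

\begin{lemma}\label{approx}
Let $\lambda\in\cP$, and let $H:K\to\cS$ be Borel, nonnegative and square integrable with respect to $\nu+\tr\lambda$. There are positive polynomials $G_k$ such that $G_k\lambda G_k\to H\lambda H$ in total variation and $\liminf_kJ(G_k)\ge J(H)$.
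\end{lemma}

\subsection{Large deviations}

We can now state the theorem of \cite{GNRW}, with the convention $\log0=-\infty$.

\begin{theorem}\label{main}
The sequence $(\PP_n)$ satisfies the LDP on $\cP$ with speed $n$ and good rate function
\[
\cI(\mu)=-\kappa p\int_K\log\det W\,d\nu ,
\]
where $W$ is given by \eqref{leb}. That is, $\cI:\cP\to[0,\infty]$ has compact level sets, and for every closed set $C$ and every open set $U$,
\[
\limsup_{n\to\infty}\frac1n\log\PP_n(C)\le-\inf_C\cI,\qquad
\liminf_{n\to\infty}\frac1n\log\PP_n(U)\ge-\inf_U\cI .
\]
\end{theorem}

\begin{remark}\rm
For $K=[0,1]$ this is Theorem 2.8 in the arXiv version of \cite{GNRW}. For $K=\T$ the rate function is $-\frac p\pi\int\log\det W\,d\theta$, as in their Theorem 3.10. Canonical moments also give central limit theorems and closed forms for the rate function of the first $k$ moments. These results are neither used nor reproved here.
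\end{remark}

\section{Application: Carath\'eodory and Schur functions}\label{sappl}

Let $K=\T$. A holomorphic function from the open unit disc to $\mathbb C^{p\times p}$ is a Carath\'eodory function $F$ if $F(0)=I$ and $\Re F:=(F+F^*)/2\ge0$. It is a Schur function $f$ if $f^*f\le I$. We use the following classical facts \citep[see][Section 3]{DPS}. The relations
\begin{equation}\label{herglotz}
F(z)=\int_\T\frac{t+z}{t-z}\,d\mu(t)=(I+zf(z))(I-zf(z))^{-1}
\end{equation}
put both classes in bijection with $\cP$. Almost everywhere on $\T$, the functions $F$ and $f$ have finite radial limits and $\Re F=W$. We give both classes the topology of locally uniform convergence. The maps $\mu\mapsto F$ and $\mu\mapsto f$ are then continuous, hence homeomorphisms by compactness.

The following is Theorem 4.1 of \cite{GNRW}.

\begin{corollary}\label{schur}
Let $F_n$ be a random Carath\'eodory function whose Taylor coefficients of orders $1,\dots,n$ are jointly uniform on the set of their possible values. Let $f_n$ be a random Schur function with the same property for the orders $0,\dots,n-1$. Then $(F_n)$ and $(f_n)$ satisfy the LDP with speed $n$ and respective good rate functions
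\[
-2p\int_\T\log\det\Re F\,d\nu\qquad\text{and}\qquad-2p\int_\T\log\det(I-f^*f)\,d\nu .
\]
\end{corollary}

\section{Proofs}\label{sproofs}

\subsection{Proof of Lemma \ref{volume}}\label{pfirst}

Let $Y$ be the set of $y\in\cS^{\kappa r}$ with $\|y_i\|\le(\sqrt2\kappa r)^{-1}$ for all $i$. For $y\in Y$, the measure $(I+\sum_iy_ie_{\kappa n+i})\nu$ is in $\cP$, so $(0,y)\in M_{n+r}$. Every $x\in M_n$ extends to a point $(x,z)\in M_{n+r}$. By convexity,
\[
(1-\tfrac1n)(x,z)+\tfrac1n(0,y)\in M_{n+r}\qquad(y\in Y).
\]
Thus the section of $M_{n+r}$ above each point of $(1-\frac1n)M_n$ contains a translate of $\frac1nY$. Since $\dim\cS=p^2$, Fubini's theorem gives
\[
v_{n+r}\ge(1-\tfrac1n)^{\kappa np^2}\,v_n\cdot n^{-\kappa rp^2}|Y| .
\]
It remains to note that $(1-\frac1n)^n\ge\frac14$ for $n\ge2$. \eop

\subsection{Proof of Lemma \ref{jacobian}}

For $t\in K$, let $\Phi_t$ be the symmetric operator $X\mapsto G(t)XG(t)$ on $\cS$. If $G(t)$ has eigenvalues $g_1,\dots,g_p$, diagonalizing it shows that $\Phi_t$ has eigenvalues $g_ag_b$, $1\le a,b\le p$. Hence $\Phi_t>0$ and $\tr\log\Phi_t=2p\log\det G(t)$.

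For $x\in\cS^{\kappa n}$ put $x(t)=\sum_jx_je_j(t)$. Then
\[
\|x\|^2=\int\|x(t)\|^2d\nu(t),\qquad
\langle x',L_nx\rangle=\int\langle x'(t),\Phi_tx(t)\rangle\,d\nu(t),
\]
so $L_n$ is symmetric and positive definite. Consider the quadratic form
\[
Q(x)=\int\langle x(t),(\log\Phi_t)\,x(t)\rangle\,d\nu(t).
\]
If $x$ is a unit eigenvector of $L_n$ with eigenvalue $\ell$, the inequality $\log u\le\log\ell+u/\ell-1$, applied to the eigenvalues of $\Phi_t$, gives $Q(x)\le\log\ell$. Summing over an orthonormal eigenbasis, we get $\log\det L_n\ge\tr Q$. We compute this trace in an orthonormal basis of vectors with a single nonzero component $x_j$, and use \eqref{average}:
\[
\tr Q=\sum_{j=1}^{\kappa n}\int e_j(t)^2\,\tr\log\Phi_t\,d\nu(t)
=2p\sum_{j=1}^{\kappa n}\int e_j^2\log\det G\,d\nu=nJ(G)+o(n).
\]
\eop

\subsection{Proof of Proposition \ref{key}}

Let $\lambda\in\cP$. By orthonormality, $\lambda$ and $\big(I+\sum_{j=1}^{\kappa(n+r)}m_j(\lambda)e_j\big)\nu$ give the same integral to every scalar polynomial of degree at most $n+r$. For $0\le i\le\kappa n$, the product of $e_i$ with two entries of $G$ is such a polynomial. Therefore
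\[
m_i(G\lambda G)=\int e_i\,G\Big(I+\sum_{j=1}^{\kappa(n+r)}m_j(\lambda)e_j\Big)G\,d\nu,\qquad0\le i\le\kappa n .
\]
Write $\m_{n+r}(\lambda)=(x,y)\in\cS^{\kappa n}\times\cS^{\kappa r}$. The case $i=0$ shows that $(G\lambda G)(K)$ is an affine function of $(x,y)$. The cases $i\ge1$ show that for $\lambda\in D$,
\begin{equation}\label{affine}
\m_n(T\lambda)=L_nx+b_n(y)
\end{equation}
with an affine map $b_n$. In particular $A:=T^{-1}(B)$ is a cylinder.

By \eqref{affine}, the map $x\mapsto L_nx+b_n(y)$ sends the section $\{x:(x,y)\in\m_{n+r}(A)\}$ into $\m_n(B)$. This section therefore has volume at most $|\m_n(B)|/\det L_n$. It is empty unless $-\sqrt2I\le y_i\le\sqrt2I$ for all $i$, and these $y$ form a set whose volume $c'$ does not depend on $n$. For large $n$, Fubini's theorem and \eqref{prob} give
\[
v_{n+r}\,\PP_{n+r}(A)\le\frac{c'\,v_n\,\PP_n(B)}{\det L_n}.
\]
Now \eqref{keyineq} follows from Lemmas \ref{volume} and \ref{jacobian}. \eop

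\subsection{Proof of Lemma \ref{approx}}

Put $\sigma=\nu+\tr\lambda$. The $\cS$-valued polynomials are dense in $L^4(\sigma;\cS)$, a space which contains $H^{1/2}$. So there are $\cS$-valued polynomials $R_k$ with $\|R_k^2-H\|_{L^2(\sigma)}\le k^{-2}$. Take $G_k=R_k^2+I/k$. Then $G_k\to H$ in $L^2(\sigma)$. As $d\lambda/d\sigma$ is bounded, the Cauchy--Schwarz inequality gives $G_k\lambda G_k\to H\lambda H$ in total variation.

On the convex set $\{X\ge I/k\}$, the gradient $X^{-1}$ of $\log\det$ has norm at most $k\sqrt p$. Since $\nu\le\sigma$,
\[
J(G_k)\ge J(H+I/k)-2\kappa p\cdot k\sqrt p\cdot k^{-2}\ge J(H)-2\kappa p^{3/2}/k .
\]
\eop

\subsection{Proof of Theorem \ref{main}}\label{plast}

\noindent{\bf Upper bound.}
Let $\mu\in\cP$, with $W$ and $E$ as in \eqref{leb}, and let $a<\cI(\mu)$ be real. The bounded function $H=\mathbf 1_E\,(W+\varepsilon I)^{-1/2}$ satisfies
\[
(H\mu H)(K)=\int W(W+\varepsilon I)^{-1}d\nu<I,\qquad
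J(H)=-\kappa p\int\log\det(W+\varepsilon I)\,d\nu .
\]
By monotone convergence we may fix $\varepsilon>0$ with $J(H)>a$. Lemma \ref{approx} then provides a positive polynomial $G$ with $(G\mu G)(K)<I$ and $J(G)>a$. Apply Proposition \ref{key} with $\rho=0$ and $B=\cP$. It shows that $D$ is an open neighbourhood of $\mu$ with
\begin{equation}\label{local}
\limsup_{n\to\infty}\frac1n\log\PP_n(D)\le-J(G)<-a .
\end{equation}
A closed set $C$ is compact, so for any $a<\inf_C\cI$ it is covered by finitely many open sets satisfying \eqref{local}. This proves the upper bound.

\medskip
\noindent{\bf Concentration.}
We have $\log\det W\le\tr(W-I)$, with equality only if $W=I$, and $\int\tr W\,d\nu\le p$. Hence $\cI\ge0$. Moreover $\cI(\mu)=0$ forces $W=I$ a.e., and so $\mu=\nu_p$. By \eqref{local} with $a=0$, every $\mu\ne\nu_p$ thus has a neighbourhood whose probability tends to $0$. By compactness,
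\begin{equation}\label{lln}
\PP_n(A)\to1\qquad\text{for every open set }A\ni\nu_p .
\end{equation}

\medskip
\noindent{\bf Lower bound.}
Let $U$ be open and let $\mu\in U$ with $\cI(\mu)<\infty$. Choose a cylinder $B$ with $\mu\in B\subset U$, and $s\in(0,1)$ so close to $1$ that $s\mu+(1-s)\nu_p\in B$. Put $H=(sW)^{1/2}\in L^2(\nu;\cS)$ and $\rho=s\mu^s$. Then
\[
H\nu_pH+\rho=s\mu,\qquad J(H)=\kappa p^2\log s-\cI(\mu).
\]
Let $G_k$ be given by Lemma \ref{approx} with $\lambda=\nu_p$, and let $T_k=T_{G_k,\rho}$. Since $s\mu(K)<I$, the measure $\nu_p$ is in the domain of $T_k$ for large $k$, and $T_k\nu_p\to s\mu+(1-s)\nu_p$. So for large $k$ the cylinder $T_k^{-1}(B)$ contains $\nu_p$. For each such $k$, \eqref{keyineq} and \eqref{lln} give
\[
\liminf_{n\to\infty}\frac1n\log\PP_n(U)\ge J(G_k).
\]
Letting $k\to\infty$ and then $s\to1$, we see that the left side is at least $-\cI(\mu)$.

\medskip
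\noindent{\bf Level sets.}
Let $\cI(\mu)>a$, and let $D\ni\mu$ be as in \eqref{local}. The lower bound applied to $D$ gives $\inf_D\cI>a$. Hence $\{\cI>a\}$ is open, and its complement is compact. \eop

\subsection{Proof of Corollary \ref{schur}}

Write $\Gamma_k=\int t^kd\mu$ and $f(z)=\sum_{k\ge0}S_kz^k$. Expanding \eqref{herglotz} gives
\[
\tfrac12(F(z)-I)=\sum_{k\ge1}\Gamma_k^*z^k=\sum_{j\ge1}(zf(z))^j .
\]
So $\Gamma_k^*$ equals $S_{k-1}$ plus a polynomial in $S_0,\dots,S_{k-2}$. These formulas define a bijection $(S_0,\dots,S_{n-1})\mapsto(\Gamma_1,\dots,\Gamma_n)$ of $(\mathbb C^{p\times p})^n$ which preserves volume. The measures attached to $F_n$ and to $f_n$ therefore both have uniform moments, and Theorem \ref{main} applies.

It remains to express $\cI$ in terms of $f$. For almost every $z\in\T$,
\[
W=\Re F=(I-\bar zf^*)^{-1}(I-f^*f)(I-zf)^{-1}.
\]
With $h_s(z)=\det(I-szf(z))$, it thus suffices to show that $\int\log|h_1|\,d\nu=0$. For $0<s<1$, the function $\log|h_s|$ is bounded and harmonic in the disc and vanishes at $0$, so $\int\log|h_s|\,d\nu=0$. Since $|1-w|\le2|1-sw|$ for $|w|\le1$, we have $2^{-p}|h_1|\le|h_s|\le2^p$. Let $s\to1$. Fatou's lemma shows that $\log|h_1|$ is integrable, and dominated convergence then shows that its integral is $0$. \eop

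\section{Appendix: several variables}

Fix $d\ge1$ and replace $(K,\nu)$ by $(K^d,\nu^{\otimes d})$. As orthonormal system take the products $e_{j_1}(t_1)\cdots e_{j_d}(t_d)$, ordered by total degree. Let $N_n\sim(\kappa n)^d/d!$ be the number of nonconstant products of total degree at most $n$, and let $\m_n\in\cS^{N_n}$ collect the corresponding moments. For earlier multidimensional results, on the simplex with $p=1$, see \cite{Loz}.

\begin{prop}
If $\m_n$ is uniform on $\m_n(\cP)$ under $\PP_n$, then $(\PP_n)$ satisfies the LDP with speed $N_n$ and good rate function $-p\int\log\det W\,d\nu^{\otimes d}$.
\end{prop}

\noindent{\bf Proof:}
Repeat Sections \ref{pfirst}--\ref{plast} with $N_n$ in place of $\kappa n$, with $q_n=N_{n+r}-N_n=O(n^{d-1})$ in place of $\kappa r$, and with the bound $2^{d/2}$ in place of $\sqrt2$. Three estimates have to be checked.

First, the proof of Lemma \ref{volume} gives
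\[
v_{n+r}/v_n\ge(1-\tfrac1n)^{p^2N_n}\,|\tfrac1nY|=e^{-O(n^{d-1}\log n)}=e^{o(N_n)},
\]
because $Y$ is now a product of $q_n$ balls of radius $2^{-d/2}/q_n$. Second, the volume $c'$ in the proof of Proposition \ref{key} is $e^{O(q_n)}=e^{o(N_n)}$. Third, \eqref{average} still holds. Indeed, if $\varphi$ is a polynomial, then $\int\varphi e^2d\nu^{\otimes d}=\int\varphi\,d\nu^{\otimes d}$ for every product $e$ whose $d$ factors all have degree greater than $\deg\varphi$. This excludes only $O(n^{d-1})$ of the $N_n$ products, and uniform approximation extends the limit to continuous $\varphi$.

Hence \eqref{keyineq} holds with exponent $2pN_n\int\log\det G\,d\nu^{\otimes d}+o(N_n)$. Lemma \ref{approx} and Section \ref{plast} do not involve the dimension. \eop

\end{document}
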